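\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cl}{Claim}
\newtheorem{Lemma}{Lemma}
\newtheorem{conj}{Conjecture}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\title{Edge-connectivity five suffices to pack\\ two Steiner trees or two Steiner forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kriesell conjectured that a $2k$-edge-connected set of vertices of a graph is contained in $k$ edge-disjoint trees. This would extend the theorem of Nash-Williams and Tutte from spanning trees to Steiner trees. In the first open case, $k=2$, the conjectured edge-connectivity is $4$ and the best published bound is $13$. We prove that $5$ suffices, and that it suffices for Steiner forests as well. Equivalently, the edges of every graph can be colored with two colors so that any two vertices joined by five edge-disjoint paths are joined by a path of each color. The best constant in these statements is therefore $4$ or $5$. Our main tool is algebraic. It turns two spanning trees that share some hyperedges of a hypergraph into two connected spanning subhypergraphs that share none.
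\end{abstract}

\section{Introduction}

By the theorem of Nash-Williams \cite{NW} and Tutte \cite{Tu}, a $2k$-edge-connected graph has $k$ edge-disjoint spanning trees. Much work has since been devoted to packing trees that need not be spanning. When a matroid on the roots prescribes which trees may contain a vertex, exact characterizations are known, due to Katoh and Tanigawa \cite{KT} and to Hoppenot and Szigeti \cite{HS}. Far less is known when every tree must contain a given set $T$ of terminals and the other vertices are optional. Such trees are called $T$-Steiner trees, and the central question about them is the following.

\begin{conj}[Kriesell \cite{Kr}]\label{kriesell}
If $T$ is $2k$-edge-connected in a graph $G$, then $G$ has $k$ edge-disjoint $T$-Steiner trees.
\end{conj}

Kriesell \cite{Kr} proved this when all non-terminals have even degree. Frank, Kir\'aly and Kriesell \cite{FKK} showed that $3k$ suffices when the non-terminals are pairwise non-adjacent. For arbitrary graphs, the first linear bound is due to Lau \cite{Lau}. It was lowered to $6.5k$ by West and Wu \cite{WW} and to $5k+4$ by DeVos, McDonald and Pivotto \cite{DMP}. The conjecture is open for every $k\ge 2$. For $k=2$ the best of these bounds is $13$. In the Steiner forest version there are several terminal sets, and each forest must connect each of them. Here Lau \cite{Lauf} gave the bound $30k$; see Zeng \cite{Zeng} for a recent re-examination of that proof.

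We determine the edge-connectivity needed for $k=2$ to within one, for trees and for forests. Our main result, Theorem \ref{main}, is the following.

\begin{quote}\itshape
The edges of every graph can be colored with two colors so that any two vertices joined by five edge-disjoint paths are joined by a path of each color.
\end{quote}

Five cannot be replaced by three, because a $3$-edge-connected cubic graph on $n\ge 6$ vertices has fewer than $2(n-1)$ edges. We do not decide whether it can be replaced by four, so Conjecture \ref{kriesell} remains open for $k=2$. We obtain no new bound for $k\ge 3$.

A non-terminal of degree three acts as a hyperedge of size three. The usual way to pack in a hypergraph, followed in \cite{FKK,HS}, is to trim every hyperedge to a single edge. This cannot give our result. Indeed, a $5$-regular $3$-uniform hypergraph on $n>6$ vertices has only $5n/3<2(n-1)$ hyperedges, so many hyperedges must supply two edges to the same tree.

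To overcome this we start from a structure that Kaiser and Vr\'ana \cite{KV,KV2} introduced to find Hamilton cycles in line graphs, called a quasitree with tight complement. It is not a packing, since a hyperedge may serve both the tree and its complement. Our first tool, Theorem \ref{transfer}, shows that it nevertheless implies the existence of a packing, in which the colors of many hyperedges can even be prescribed. The proof uses Alon's Combinatorial Nullstellensatz \cite{Alon}. Our second tool, Theorem \ref{skeletal}, is a variant of the Skeletal Lemma of \cite{KV,KV2} in which some hyperedges are kept out of the tree.

To pass from hypergraphs to arbitrary graphs we follow the scheme of Lau \cite{Lau}, also used in \cite{WW,DMP}: one prescribes the colors at a root and decomposes the graph along minimum cuts. In those papers the scheme requires a balance condition at every terminal, which costs additional connectivity. We show that for two colors no such condition is needed: every coloring of five root edges that uses both colors extends, see Theorem \ref{extension}. As in \cite{Lauf}, the result on forests then follows from the extension theorem.

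Section \ref{definitions} fixes the terminology. Section \ref{trimmings} proves the two tools. Section \ref{packings} applies them to hypergraphs, to Steiner trees and to Steiner forests.

\section{Definitions}\label{definitions}

Graphs and hypergraphs are finite and may have parallel edges. Loops are deleted whenever they arise. Let $G=(V,E)$ be a graph and $X\subseteq V$. We write $\bm{\overline X}=V\setminus X$. The set of edges between $X$ and $\overline X$ is $\bm{\delta_G(X)}$ and its size is $\bm{d_G(X)}$. The subgraph induced by $X$ is $\bm{G[X]}$, and $\bm{G/X}$ is obtained by identifying the vertices of $X$. The maximum number of edge-disjoint paths between $u$ and $v$ is $\bm{\lambda_G(u,v)}$. A set $T\subseteq V$ is \emph{$k$-edge-connected} in $G$ if $\lambda_G(u,v)\ge k$ for all distinct $u,v\in T$. A \emph{$T$-Steiner tree} is a tree of $G$ that contains $T$. A \emph{coloring} of a set is a map from it to $\{0,1\}$. Given a coloring of $E$, the spanning subgraph formed by the edges of color $i$ is $\bm{G_i}$.

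A \emph{$3$-hypergraph} $\cH=(V,\cE)$ is a hypergraph whose hyperedges have size two or three. They are called \emph{edges} and \emph{triples}, respectively. For a partition $\cP$ of $V$ and $e\subseteq V$, let $\bm{|e|_\cP}$ be the number of members of $\cP$ that $e$ meets. We say that $e$ \emph{crosses} $\cP$ if $|e|_\cP\ge 2$. The number of hyperedges meeting both $X$ and $\overline X$ is $\bm{d_\cH(X)}$. The hypergraph is \emph{$k$-edge-connected} if $d_\cH(X)\ge k$ for all $\emptyset\ne X\subsetneq V$, and \emph{connected} if this holds for $k=1$. A coloring of $\cE$ is \emph{good} if each color forms a connected hypergraph on $V$.

A \emph{$\cP$-cycle} is a sequence $Z_1,g_1,\dots,Z_s,g_s$ with $s\ge 2$, where $Z_1,\dots,Z_s$ are distinct members of $\cP$, $g_1,\dots,g_s$ are distinct hyperedges, and $g_j$ meets both $Z_j$ and $Z_{j+1}$ (with $Z_{s+1}=Z_1$). If a set $\cK$ of hyperedges contains no $\cP$-cycle, then the incidence graph of $\cK$ and $\cP$ is a forest, and hence
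\begin{equation}\label{acyclic}
\sum_{e\in\cK}(|e|_\cP-1)\le |\cP|-1.
\end{equation}

The following notions come from \cite{KV,KV2}, where a partial trimming is called a quasigraph. A \emph{partial trimming} $\bm\pi$ of $\cH$ assigns to every hyperedge $e$ a set $\pi(e)\subseteq e$ of size zero or two. It \emph{uses} $e$ if $\pi(e)\neq\emptyset$. The graph $\bm{F_\pi}$ on $V$ has one edge $\pi(e)$ for every used hyperedge $e$. We write $\bm{\pi-e}$ for the partial trimming obtained by resetting $\pi(e)$ to $\emptyset$.

A non-empty set $X\subseteq V$ is \emph{$\pi$-connected} if $F_\pi[X]$ is connected. Let $\cR$ be a partition of $X$. A hyperedge $e$ is a \emph{$\pi$-witness} for $\cR$ if $e$ meets at least two members of $\cR$ and $\pi(e)$ is empty or contained in a member of $\cR$. We do not require $e\subseteq X$. The set $X$ is \emph{$\pi$-anticonnected} if every partition of $X$ with at least two members has a $\pi$-witness. We say that $X$ has one of these two properties \emph{without $f$} if it has it after the hyperedge $f$ is deleted. Singletons have both properties. A $\pi$-anticonnected set is $(\pi-e)$-anticonnected for every $e$. Finally, if $Z\subseteq X$, then a witness for the partition that $\cR$ induces on $Z$ is a witness for $\cR$.

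\section{Results on trimmings}\label{trimmings}

In this section we study partial trimmings $\pi$ for which $V$ is both $\pi$-connected and $\pi$-anticonnected. We first show that they yield good colorings. We then describe the obstacle to their existence.

\subsection{From a trimming to a coloring}

We need the following result.

\begin{thm}[Alon \cite{Alon}]\label{nullstellensatz}
Let $\Phi$ be a real polynomial of degree $\sum_j t_j$ in which the monomial $\prod_j x_j^{t_j}$ has a non-zero coefficient. If $S_j\subseteq\mathbb R$ and $|S_j|>t_j$ for all $j$, then $\Phi$ is non-zero at some point of $\prod_j S_j$.
\end{thm}

We apply it to the standard determinant for the union of two spanning trees (see White and Whiteley \cite{WhWh}), giving the same variable to all edges that come from the same hyperedge.

\begin{thm}\label{transfer}
Let $\cH=(V,\cE)$ be a $3$-hypergraph and $\pi$ a partial trimming such that $V$ is $\pi$-connected and $\pi$-anticonnected. Then every coloring of the hyperedges not used by $\pi$ extends to a good coloring of $\cE$.
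\end{thm}

\begin{proof}
Let $n=|V|$. We may assume that $n\ge 2$. If $\pi(e)$ lies on a cycle of $F_\pi$, we replace $\pi$ by $\pi-e$ and color $e$ arbitrarily. So we may also assume that $F_\pi$ is a spanning tree.

We construct a second spanning tree with edges $q_1,\dots,q_{n-1}$. Given $q_1,\dots,q_{t-1}$, let $\cR_t$ be the partition of $V$ into the components that they form. Choose a $\pi$-witness $h_t$ for $\cR_t$, and a pair $q_t\subseteq h_t$ that joins two members of $\cR_t$. By the definition of a witness,
\begin{equation}\label{triangular}
\text{if $h_t$ is used, then the ends of $\pi(h_t)$ are connected by $q_1,\dots,q_{t-1}$.}
\end{equation}
In that case $q_1,\dots,q_t$ connect all vertices of $h_t$. Hence a used hyperedge occurs at most once among $h_1,\dots,h_{n-1}$.

Consider the $2(n-1)$ edges of the two trees, regarded as distinct objects. The \emph{owner} of $\pi(e)$ is $e$, and the owner of $q_t$ is $h_t$. For such an edge $a$, let $b(a)\in\mathbb R^{n-1}$ be its signed incidence vector, with the coordinate of one fixed vertex deleted. A set of these vectors is linearly independent if and only if the edges form a forest. Take a variable $x_e$ for every $e\in\cE$. Let $M$ be the square matrix that has the row $(b(a),\,x_e b(a))$ for every edge $a$, where $e$ is the owner of $a$. Laplace expansion along the last $n-1$ columns gives
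\[
\Phi:=\det M=\sum_{(A,B)}\pm\det b(A)\,\det b(B)\prod_{a\in B}x_{\text{owner of }a},
\]
where $(A,B)$ ranges over the ordered partitions of the $2(n-1)$ edges into two sets of size $n-1$. So $\Phi$ is homogeneous of degree $n-1$.

We show that the monomial $\prod_{e\text{ used}}x_e$ has a non-zero coefficient. Suppose that $(A,B)$ contributes to it. Then $B$ contains exactly one edge owned by each used hyperedge, and no other edge. Suppose that $q_t\in B$ for some $t$, and take the smallest such $t$. Then $h_t$ is used and $\pi(h_t)\in A$. As $q_1,\dots,q_{t-1}\in A$, it follows from \eqref{triangular} that $\det b(A)=0$, a contradiction. Thus $A=\{q_1,\dots,q_{n-1}\}$ and $B$ is the edge set of $F_\pi$. Both are spanning trees, so this single contribution is non-zero.

Let $S_e=\{0,1\}$ if $e$ is used, and let $S_e$ consist of the prescribed color of $e$ otherwise. By Theorem \ref{nullstellensatz}, there is a point $x\in\prod_e S_e$ at which $M$ is non-singular. Give $e$ the color $x_e$. The rows whose owner has color $0$ have the form $(b,0)$, and the others have the form $(b,b)$. Each of these two families is linearly independent and lies in a space of dimension $n-1$. Hence each has exactly $n-1$ rows, and its edges form a spanning tree. Every edge is contained in its owner, so the coloring is good.
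\end{proof}

\subsection{Trimmings that avoid given hyperedges}

We begin with an observation on anticonnected sets.

\begin{cl}\label{merge}
Let $\cR$ be a partition of a set into $\pi$-anticonnected sets and $e$ a $\pi$-witness for $\cR$. Then the union $Y$ of the members of $\cR$ that meet $e$ is $\pi$-anticonnected.
\end{cl}

\begin{proof}
Let $\cQ$ be a partition of $Y$ with $|\cQ|\ge2$. If $\cQ$ splits a member of $\cR$, then that member provides a witness for $\cQ$. Otherwise $e$ is a witness for $\cQ$.
\end{proof}

For $D=\emptyset$ the next theorem is essentially the Skeletal Lemma of Kaiser and Vr\'ana \cite{KV,KV2}. We adapt their idea of refining a partition alternately into connected and into anticonnected sets.

\begin{thm}\label{skeletal}
Let $\cH=(V,\cE)$ be a connected $3$-hypergraph and $D\subseteq\cE$. Then at least one of the following holds.
\begin{enumerate}[(a)]
\item There is a partial trimming $\pi$, using no hyperedge of $D$, such that $V$ is $\pi$-connected and $\pi$-anticonnected.
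\item There are a partition $\cP$ of $V$ with $|\cP|\ge 2$ and a set $\cF\subseteq\cE\setminus D$ of hyperedges crossing $\cP$ such that
\begin{enumerate}[(i)]
\item $|\cF|\le|\cP|-2$, and one can choose a pair in each hyperedge of $\cF$ so that the pairs cross $\cP$ and form a forest when the members of $\cP$ are contracted;
\item every $\cP$-cycle of $\cE\setminus\cF$ contains at least two hyperedges of $D$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
We construct partitions $\cP_0,\cP_1,\dots$ of $V$, each refining the previous one, and non-empty sets $\Pi_0\supseteq\Pi_1\supseteq\cdots$ of partial trimmings. Let $\cP_0=\{V\}$, and let $\Pi_0$ consist of all partial trimmings that use no hyperedge of $D$.

Step $i$ acts on a member $X$ of $\cP_i$ and may have one \emph{exceptional} hyperedge $f$. When it has none, all conditions on $f$ below are void. There are two types of steps.
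\begin{description}
\item[Type C.] Choose $\pi^*\in\Pi_i$ and a partition $\cR$ of $X$ into sets that are $\pi^*$-connected without $f$.
\item[Type A.] Choose $\pi^*\in\Pi_i$ with $\pi^*(f)=\emptyset$ and a partition $\cR$ of $X$ into sets that are $\pi^*$-anticonnected without $f$. This is possible whenever some member of $\Pi_i$ does not use $f$.
\end{description}
In both types the pair $(\pi^*,\cR)$ is chosen so that $|\cR|$ is minimum. The step \emph{splits} $X$ if $|\cR|\ge2$. We set $\cP_{i+1}=(\cP_i\setminus\{X\})\cup\cR$. The set $\Pi_{i+1}$ consists of those $\pi\in\Pi_i$ for which
\begin{align}
&\text{the members of $\cR$ are $\pi$-connected (type C) or $\pi$-anticonnected (type A),}\label{record}\\
&\text{$\pi(e)=\pi^*(e)$ whenever $\pi(e)$ or $\pi^*(e)$ crosses $\cP_{i+1}$.}\label{freeze}
\end{align}
Note that $\pi^*\in\Pi_{i+1}$. We say that the step \emph{records} the members of $\cR$ as connected or as anticonnected.

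A member of $\cP_i$ is \emph{solid} if it is $\pi$-connected and $\pi$-anticonnected for all $\pi\in\Pi_i$. A triple $f$ \emph{protrudes} from $X\in\cP_i$ if $|f\cap X|=2$ and $\pi(f)$ does not cross $\cP_i$. By \eqref{freeze}, this does not depend on the choice of $\pi\in\Pi_i$. The steps are selected by the following rules.
\begin{itemize}
\item If some member $X$ is not solid, perform a step of type A on $X$. If it does not split $X$, follow it by a step of type C on $X$. These steps have no exceptional hyperedge.
\item If all members are solid, perform a step of either type that splits a member $X$ and whose exceptional hyperedge protrudes from $X$. If there is no such step, stop.
\end{itemize}
Each application of a rule splits a member or makes one more member solid, and a solid member stays solid until it is split. So the process stops. Let $\bm\cP$ and $\bm\Pi$ be the final partition and the final set of partial trimmings. If $\cP=\{V\}$, then $V$ is solid and (a) holds.

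Assume now that $|\cP|\ge2$. Since $\cH$ is connected, $V$ is anticonnected for the partial trimming that uses nothing. So step $0$ does not split $V$. Step $1$, which is of type C, must then split $V$, for otherwise the process would stop. Hence
\begin{equation}\label{disconnected}
F_\pi\text{ is disconnected for every }\pi\in\Pi.
\end{equation}
Let $\bm\cF$ be the set of hyperedges $e$ such that $\pi(e)$ crosses $\cP$. It is the same for all $\pi\in\Pi$. We show that $\cP$ and $\cF$ satisfy (b).

\begin{cl}\label{closed}
Suppose that step $i$ splits $X$ into $\cR$, and let $f$ be its exceptional hyperedge, if any.
\begin{enumerate}[(a)]
\item If the step is of type C, then $f\in\cF$. If it is of type A, then no member of $\Pi_{i+1}$ uses $f$.
\item Let the step be of type C. If $\pi\in\Pi_i$ and the members of $\cR$ are $\pi$-connected, then no edge $\pi(e)$ with $e\ne f$ joins two members of $\cR$.
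\item Let the step be of type A. If $\pi\in\Pi_i$, $\pi(f)=\emptyset$ and the members of $\cR$ are $\pi$-anticonnected, then $\cR$ has no $\pi$-witness other than $f$.
\end{enumerate}
\end{cl}

\begin{proof}
Suppose that $f$ exists. Then $X$ is solid before the step. In type C, some edge $\pi^*(e)$ joins two members of $\cR$, and $e=f$ by the minimality of $|\cR|$. In type A, $\cR$ has a $\pi^*$-witness $e$, and $e=f$ by the minimality of $|\cR|$ and Claim \ref{merge} applied in $\cH-f$. In both cases $f$ meets three members of $\cP_{i+1}$. So \eqref{freeze} gives $\pi(f)=\pi^*(f)$ for all $\pi\in\Pi_{i+1}$, and (a) follows.

Since $f$ has at most one vertex in each member of $\cR$, the members in (b) and (c) are connected, respectively anticonnected, without $f$. A hyperedge violating (b) or (c) would allow us to merge some of them, by Claim \ref{merge} in the case of (c). This contradicts the minimality of $|\cR|$.
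\end{proof}

\begin{cl}\label{local}
Let $X\in\cP_i$ and $\pi\in\Pi_i$.
\begin{enumerate}[(a)]
\item Let $\pi'\in\Pi_0$ differ from $\pi$ only on one hyperedge $g$, with $\pi(g),\pi'(g)\subseteq X$. If every set recorded before step $i$ has its recorded property for $\pi'$, then $\pi'\in\Pi_i$.
\item If $\pi(g)$ lies on a cycle of $F_\pi[X]$, then $\pi-g\in\Pi_i$.
\end{enumerate}
\end{cl}

\begin{proof}
A subset of $X$ crosses none of $\cP_0,\dots,\cP_i$. So the conditions \eqref{freeze} of the earlier steps are unaffected, which proves (a). A set recorded before step $i$ is a union of members of $\cP_i$, so it contains $X$ or is disjoint from $X$. Hence in (b) the sets recorded as connected stay connected. Anticonnected sets stay anticonnected as well, so (a) applies.
\end{proof}

\begin{cl}\label{forest}
Condition (i) holds.
\end{cl}

\begin{proof}
Let $\pi\in\Pi$, and suppose that a cycle of $F_\pi$ has an edge crossing $\cP$. Let step $i$ be the first one that separates two vertices of the cycle. It splits a set $X$ containing the cycle into $\cR$. At least two edges of the cycle join different members of $\cR$. So one of them is $\pi(g)$ for a hyperedge $g$ that is not exceptional in this step. By Claim \ref{closed}(b), the step is of type A. By Claim \ref{local}(b), $\pi-g\in\Pi_i$. Moreover, $g$ is a $(\pi-g)$-witness for $\cR$. This contradicts Claim \ref{closed}(a) and (c).

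The members of $\cP$ are $\pi$-connected. It follows that the edges $\pi(e)$, $e\in\cF$, form a forest when these members are contracted. By \eqref{disconnected} this forest is disconnected, so $|\cF|\le|\cP|-2$.
\end{proof}

\begin{cl}\label{release}
If $g\in\cE\setminus\cF$ crosses $\cP$, then there is $\pi\in\Pi$ such that $\pi(g)=\emptyset$ and every member of $\cP$ is $\pi$-anticonnected without $g$.
\end{cl}

\begin{proof}
All members of $\cP$ are solid. If $g$ has at most one vertex in each of them, then any $\pi\in\Pi$ will do. Otherwise $g$ protrudes from some $Z\in\cP$. As the process has stopped, the step of type C on $Z$ with exceptional hyperedge $g$ does not split $Z$. So $Z$ is $\sigma$-connected without $g$ for some $\sigma\in\Pi$. If $\sigma$ uses $g$, then $\sigma(g)$ lies on a cycle of $F_\sigma[Z]$, and $\sigma-g\in\Pi$ by Claim \ref{local}(b). Thus the step of type A on $Z$ with exceptional hyperedge $g$ is possible. It does not split $Z$ either. This gives $\pi\in\Pi$ such that $\pi(g)=\emptyset$ and $Z$ is $\pi$-anticonnected without $g$. The other members of $\cP$ contain at most one vertex of $g$, so $\pi$ is as required.
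\end{proof}

It remains to prove (ii). Let $Z_1,g_1,\dots,Z_s,g_s$ be a $\cP$-cycle of $\cE\setminus\cF$. Since $g_j\notin\cF$ and $|g_j|\le3$,
\begin{equation}\label{inside}
\pi(g_j)\subseteq Z_j\ \text{ or }\ \pi(g_j)\subseteq Z_{j+1}\qquad\text{for all $j$ and all $\pi\in\Pi$.}
\end{equation}
Let step $i$ be the first one that separates two of $Z_1,\dots,Z_s$. It splits a set $X\supseteq Z_1\cup\dots\cup Z_s$ into $\cR$. Call $g_j$ \emph{leading} if $Z_j$ and $Z_{j+1}$ lie in different members of $\cR$. At least two hyperedges are leading. By \eqref{inside} they are $\pi$-witnesses for $\cR$ for every $\pi\in\Pi$. So the step is of type C, by Claim \ref{closed}(a) and (c). We show that every leading hyperedge belongs to $D$.

Suppose that, say, $g=g_1$ is leading and $g\notin D$. Take $\pi$ from Claim \ref{release}, and choose $u\in g\cap Z_1$ and $v\in g\cap Z_2$. Let $\bm{\pi'}$ be obtained from $\pi$ by setting $\pi'(g)=\{u,v\}$.

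\begin{cl}\label{add}
$\pi'\in\Pi_i$.
\end{cl}

\begin{proof}
We use Claim \ref{local}(a). Connected sets clearly stay connected. Let $Y$ be recorded as anticonnected before step $i$, and let $\cQ$ be a partition of $Y$ with $|\cQ|\ge2$. We look for a $\pi'$-witness for $\cQ$.

The set $Y$ is a union of members of $\cP$. If $\cQ$ splits one of them, then, by the choice of $\pi$, it has a $\pi$-witness other than $g$, which is also a $\pi'$-witness. So assume that $\cQ$ splits none of them. We may also assume that $g$ is the only $\pi$-witness for $\cQ$. Then $|g\cap Y|\ge2$, so $Y$ meets $X$, and hence $X\subseteq Y$. If $u$ and $v$ lie in the same member of $\cQ$, then $g$ is a $\pi'$-witness. Otherwise $Z_1$ and $Z_2$ lie in different members of $\cQ$. Then so do $Z_j$ and $Z_{j+1}$ for some $j\neq1$, and $g_j$ is a $\pi'$-witness by \eqref{inside}.
\end{proof}

The members of $\cR$ are $\pi'$-connected and $\pi'(g)$ joins two of them. As $g\notin\cF$, Claim \ref{closed}(a) shows that $g$ is not exceptional in step $i$. By Claim \ref{add}, this contradicts Claim \ref{closed}(b). So (ii) holds, and the proof of Theorem \ref{skeletal} is complete.
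\end{proof}

Outcome (b) forces the hypergraph to be sparse.

\begin{Lemma}\label{count}
Let $\cP$ and $\cF$ be as in Theorem \ref{skeletal}(b). Let $c=1$ if some hyperedge of $D$ crosses $\cP$, and $c=0$ otherwise. Let $\cK$ be the set of hyperedges of $\cE\setminus(D\cup\cF)$ that cross $\cP$. Then
\begin{equation}\label{counteq}
\sum_{X\in\cP}d_{\cH-D}(X)\le 5|\cP|-8-2c.
\end{equation}
If equality holds, then $|\cF|=|\cP|-2$, $|\cK|=|\cP|-1-c$, and $|e|_\cP=2$ for all $e\in\cK$.
\end{Lemma}

\begin{proof}
By (ii), $\cK$ contains no $\cP$-cycle, even after one hyperedge of $D$ is added to it. So \eqref{acyclic} gives $\sum_{e\in\cK}(|e|_\cP-1)\le|\cP|-1-c$. Therefore
\begin{align*}
\sum_{X\in\cP}d_{\cH-D}(X)=\sum_{e\in\cF\cup\cK}|e|_\cP
&\le 3|\cF|+2\sum_{e\in\cK}(|e|_\cP-1)\\
&\le 3(|\cP|-2)+2(|\cP|-1-c).
\end{align*}
Both assertions follow.
\end{proof}

\section{Results on packings}\label{packings}

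We now apply the two tools. We treat hypergraphs first, then one terminal set in a graph, and finally all terminal sets at once.

\subsection{Packing of connected spanning subhypergraphs}

The following is what trimming every hyperedge gives.

\begin{thm}[Frank, Kir\'aly, Kriesell \cite{FKK}]\label{fkk}
Every $3k$-edge-connected $3$-hypergraph can be decomposed into $k$ connected spanning subhypergraphs.
\end{thm}

For $k=2$ we lower six to five. Kaiser and Vr\'ana \cite{KV} already showed that a $5$-edge-connected $3$-hypergraph has a partial trimming as in Theorem \ref{transfer}. What is new here is the passage to disjoint subhypergraphs.

\begin{thm}\label{hyper}
Let $\cH=(V,\cE)$ be a $3$-hypergraph such that
\[
\sum_{X\in\cP}d_\cH(X)\ge5|\cP|-7\qquad\text{for every partition $\cP$ of $V$.}
\]
Then $\cH$ has a good coloring. In particular, every $5$-edge-connected $3$-hypergraph can be decomposed into two connected spanning subhypergraphs.
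\end{thm}

\begin{proof}
The condition for $|\cP|=2$ shows that $\cH$ is connected. Apply Theorem \ref{skeletal} with $D=\emptyset$. Lemma \ref{count} excludes (b). So (a) holds, and Theorem \ref{transfer} gives the coloring.
\end{proof}

For Steiner trees we need a version with precolored edges. One extremal case of it is settled by Rado's theorem, in the following form.

\begin{thm}[Rado \cite{Rado}, Perfect \cite{Pe}]\label{rado}
Let ${\sf M}$ be a matroid with rank function $r_{\sf M}$, let $(A_e)_{e\in\cE}$ be subsets of its ground set, and let $m\in\mathbb Z_+$. There is an independent set of size $m$ whose elements represent distinct sets $A_e$ if and only if
\[
r_{\sf M}\Big(\bigcup_{e\in\cE'}A_e\Big)+|\cE\setminus\cE'|\ge m\qquad\text{for all }\cE'\subseteq\cE.
\]
\end{thm}

\begin{thm}\label{rooted}
Let $\cH=(V,\cE)$ be a $3$-hypergraph and $\cL$ a family of at most five subsets of $V$ of size one or two, called links. Let $\ell(X)$ be the number of links that meet $X$. Suppose that
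\begin{equation}\label{rootedcond}
d_\cH(X)+\ell(X)\ge
\begin{cases}5&\text{if }|X|=1,\\ 6&\text{if }|X|\ge2,\end{cases}
\qquad\text{for all }\emptyset\ne X\subsetneq V.
\end{equation}
Let a coloring of $\cL$ be given, which uses both colors if $|\cL|=5$. Then $\cE$ can be colored so that the hyperedges and links of each color form a connected hypergraph on $V$.
\end{thm}

\begin{proof}
Let $D$ consist of the links of size two, and let $\cH+D$ be obtained by adding them to $\cH$. This hypergraph is connected. Indeed, if $d_{\cH+D}(X)=0$ for some $\emptyset\ne X\subsetneq V$, then \eqref{rootedcond} gives $|\cL|=\ell(X)+\ell(\overline X)\ge10$. Apply Theorem \ref{skeletal} to $\cH+D$ and $D$. If (a) holds, then we are done by Theorem \ref{transfer}.

Suppose that (b) holds, and let $\cP,\cF,\cK,c$ be as in Lemma \ref{count}. Let $\mu$ be the number of links that cross $\cP$, so that $c=\min\{1,\mu\}$. By \eqref{rootedcond} and \eqref{counteq},
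\[
5|\cP|\le\sum_{X\in\cP}\big(d_\cH(X)+\ell(X)\big)\le5|\cP|-8-2c+|\cL|+\mu .
\]
Since $\mu\le|\cL|\le5$, we get $\mu=|\cL|=5$ and $c=1$, and equality holds throughout. By \eqref{rootedcond}, $\cP$ consists of singletons. Write $n=|V|$. Conditions (i) and (ii) and the equality case of Lemma \ref{count} now give the following.
\begin{itemize}
\item $\cE=\cF\cup\cK$, and $\cF$ can be trimmed to a forest with $n-2$ edges.
\item $\cK$ is a forest with $n-2$ edges, and adding any link to it gives a spanning tree.
\end{itemize}

Let $\cL_i$ be the set of links of color $i$. It is non-empty, as $|\cL|=5$. Let ${\sf M}_i$ be the graphic matroid of the complete graph on $V$ in which the two ends of every link of $\cL_i$ are identified. Let $\sf M$ be the direct sum of ${\sf M}_0$ and ${\sf M}_1$, and let $m$ be its rank. For $e\in\cE$, let $A_e$ consist of the pairs contained in $e$, taken in both summands. If a basis of $\sf M$ represents distinct sets $A_e$, then coloring each hyperedge according to the summand of its representative, and the remaining hyperedges arbitrarily, proves the theorem.

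So it remains to check the condition of Theorem \ref{rado}. Let $\cE'\subseteq\cE$, and let $\cQ_i$ be the partition of $V$ into the components of $\cE'\cup\cL_i$. With $p_i=|\cQ_i|$, the condition reads
\begin{equation}\label{radocond}
|\cE\setminus\cE'|\ge p_0+p_1-2 .
\end{equation}
By symmetry assume that $p_0\ge p_1$. Let $\cQ$ be the coarsest common refinement of $\cQ_0$ and $\cQ_1$. No hyperedge of $\cE'$ crosses $\cQ$. A link of color $0$ does not cross $\cQ_0$ and completes $\cK$ to a spanning tree. So at least $p_0-1$ edges of $\cK$ cross $\cQ_0$, and hence $\cQ$. Further, at least $|\cQ|-2$ hyperedges of $\cF$ cross $\cQ$.

If $\cQ_0\ne\cQ_1$, then $|\cQ|\ge p_1+1$, and \eqref{radocond} follows. Let $\cQ_0=\cQ_1=\cQ$ and $p=|\cQ|$, and suppose that \eqref{radocond} fails. Then $p\ge2$, and $\cQ$ is crossed by exactly $p-1$ edges of $\cK$, exactly $p-2$ hyperedges of $\cF$, and no link. By \eqref{rootedcond},
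\[
5p\le\sum_{X\in\cQ}\big(d_\cH(X)+\ell(X)\big)\le2(p-1)+3(p-2)+5=5p-3,
\]
a contradiction.
\end{proof}

\subsection{Packing of Steiner trees}

\emph{Splitting off} two edges $su$ and $sv$ means replacing them by an edge $uv$. We need Mader's theorem.

\begin{thm}[Mader \cite{Ma}]\label{mader}
Let $s$ be a vertex of degree at least four of a graph $G$ that is incident with no cut edge. Then two edges at $s$ can be split off without changing $\lambda_G(u,v)$ for any two vertices $u,v\ne s$.
\end{thm}

We can now prove the extension theorem. The reductions in its proof are modeled on those of \cite{Lau,WW,DMP}.

\begin{thm}\label{extension}
Let $G=(V,E)$ be a graph, $T\subseteq V$ a non-empty $5$-edge-connected set, and $r\in V\setminus T$ a vertex such that $\lambda_G(r,t)=d_G(r)\le5$ for all $t\in T$. Let a coloring of $\delta_G(r)$ be given, which uses both colors if $d_G(r)=5$. Then it extends to a coloring of $E$ such that, for $i=0,1$, one component of $G_i-r$ contains $T$ and all neighbors of $r$ in $G_i$.
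\end{thm}

\begin{proof}
We call $r$ the \emph{root} and the vertices of $T$ the \emph{terminals}. Let $\bm d=d_G(r)$ and $\bm S=V\setminus(T\cup\{r\})$. By Menger's theorem, the connectivity assumptions say that, for every $X\subseteq V\setminus\{r\}$,
\begin{align}
d_G(X)&\ge5&&\text{if }\emptyset\ne X\cap T\ne T,\label{cut5}\\
d_G(X)&\ge d&&\text{if }T\subseteq X.\label{cutd}
\end{align}
If $d=1$, we add an edge of any color from $r$ to a terminal. This preserves \eqref{cut5} and \eqref{cutd} and does not change $G-r$. So it suffices to treat the case $d\ne1$. Take a counterexample with $d\neq1$ and $|V|+|E|$ minimum.

\begin{cl}\label{strict5}
Inequality \eqref{cut5} is strict if $|X|\ge2$.
\end{cl}

\begin{proof}
Suppose that equality holds. In $G/X$, regard the new vertex as a terminal. Conditions \eqref{cut5} and \eqref{cutd} are inherited, so $G/X$ has a required coloring by minimality. In each color the new terminal is connected to another terminal, so both colors occur on $\delta_G(X)$.

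In $G/\overline X$, regard the new vertex as the root, and take $T\cap X$ as the set of terminals. The root has degree five, and both conditions follow from \eqref{cut5} for $G$. This graph is smaller than $G$, as $\overline X$ contains $r$ and a terminal. So the coloring of $\delta_G(X)$ extends to $G[X]$ in such a way that one component of $G_i[X]$ contains $T\cap X$ and the ends in $X$ of all edges of color $i$ in $\delta_G(X)$. The two colorings together form a required coloring of $G$, a contradiction.
\end{proof}

\begin{cl}\label{strictd}
Inequality \eqref{cutd} is strict if $X\neq V\setminus\{r\}$.
\end{cl}

\begin{proof}
Suppose that equality holds. By \eqref{cutd}, there are $d$ edge-disjoint paths from $r$ to $X$. Each contains exactly one edge of $\delta_G(r)$ and exactly one edge of $\delta_G(X)$. Give every path the color of its first edge. This colors $\delta_G(X)$, with both colors if $d=5$. The graph $G/\overline X$, with the new vertex as the root, satisfies the assumptions and is smaller than $G$. So the coloring extends to $G[X]$ as required. Color the remaining edges arbitrarily. The paths connect the neighbors of $r$ in $G_i$ to $T$ in $G_i-r$. So $G$ is not a counterexample, a contradiction.
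\end{proof}

\begin{cl}\label{cubic}
The vertices of $S$ are pairwise non-adjacent and have degree at most three.
\end{cl}

\begin{proof}
Let $e$ be an edge with both ends in $S$. If $X\subseteq V\setminus\{r\}$ meets $T$ and $e\in\delta_G(X)$, then $|X|\ge2$ and $X\ne V\setminus\{r\}$. By Claims \ref{strict5} and \ref{strictd}, $G-e$ satisfies \eqref{cut5} and \eqref{cutd}. So it is a smaller counterexample, a contradiction.

Suppose that $s\in S$ has degree at least four. We check that no cut edge is incident with $s$. If an edge $sr$ is a cut edge, then the other edges at $s$ go to $T$. So $sr$ separates $r$ from $T$ and $d=1$, which was excluded. If an edge $st$ with $t\in T$ is a cut edge, then $T$ lies on the side of $t$, so the other edges at $s$ go to $r$. Then $\lambda_G(r,t)=1<d$, which is impossible.

So we can split off two edges at $s$ by Theorem \ref{mader}. The assumptions are preserved. In particular, the degree of $r$ remains $d$. If the new edge is incident with $r$, it inherits the color of the edge at $r$ that it replaces. By minimality the new graph has a required coloring. Give the two split edges the color of the new edge, or any color if it is a loop. We obtain a required coloring of $G$, a contradiction.
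\end{proof}

Let $s\in S$ be joined to $r$ by $j\ge1$ edges. Inequality \eqref{cutd} for $V\setminus\{r,s\}$ gives $d_G(s)\ge2j$. So $j=1$, and $s$ has one or two neighbors in $T$.

We define a $3$-hypergraph $\cH$ on $T$ and a family $\cL$ of $d$ links. Every edge of $G[T]$ is a hyperedge. If $s\in S$ is not adjacent to $r$ and has at least two neighbors, then its set of neighbors is a hyperedge. An edge $rt$ with $t\in T$ gives the link $\{t\}$. An edge $rs$ with $s\in S$ gives the link formed by the neighbors of $s$ in $T$. Every link has the color of its edge at $r$.

Let $\emptyset\ne Y\subsetneq T$. Form $X$ by adding to $Y$ every vertex of $S$ that sends more than half of its edges to $Y$. By Claim \ref{cubic}, a vertex of $S$ is incident with at most one edge of $\delta_G(X)$, and only if it has a neighbor in $Y$ and a neighbor outside $Y$. Hence $d_G(X)\le d_\cH(Y)+\ell(Y)$. So \eqref{cut5} and Claim \ref{strict5} imply \eqref{rootedcond}.

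Color $\cH$ by Theorem \ref{rooted}. This colors $G[T]$. Give all edges at a vertex of $S$ the color of its hyperedge or link, or any color if it has none. This is a required coloring of $G$, and the contradiction completes the proof.
\end{proof}

If $r$ is an isolated vertex added to the graph, then Theorem \ref{extension} reduces to the following.

\begin{thm}\label{trees}
If $T$ is $5$-edge-connected in a graph $G$, then $G$ has two edge-disjoint $T$-Steiner trees.
\end{thm}

\subsection{Packing of Steiner forests}

The last ingredient is the existence of cut trees.

\begin{thm}[Gomory, Hu \cite{GH}]\label{gomoryhu}
For every graph $G=(V,E)$ there is a tree on $V$ with the following property. Give each edge of the tree the weight $d_G(X)$, where $X$ is the vertex set of one of the two components left by deleting it. Then $\lambda_G(u,v)$ is the minimum weight on the path of the tree between $u$ and $v$, for all distinct $u,v\in V$.
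\end{thm}

We are ready to prove the main result.

\begin{thm}\label{main}
The edges of every graph $G=(V,E)$ can be colored with two colors so that any two vertices $u,v$ with $\lambda_G(u,v)\ge5$ are connected both in $G_0$ and in $G_1$.
\end{thm}

\begin{proof}
We use induction on $|V|$. Call a maximal $5$-edge-connected set with at least two vertices a \emph{class}. We have to connect every class in both colors, so we may assume that a class exists. Note that a set $X$ with $d_G(X)\le4$ contains every class that it meets.

Root the tree of Theorem \ref{gomoryhu} at any vertex. The classes are the vertex sets of the non-trivial components formed by its edges of weight at least five. The \emph{top} of a class is its vertex closest to the root. Let $\bm T$ be a class whose top is farthest from the root. The set formed by this top and its descendants has degree at most four in $G$, and it contains $T$ and no other class. Among all sets with these properties choose $\bm X$ with $d_G(X)$ minimum.

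Since $|X|\ge2$, we can color $G/X$ by induction. This colors all edges of $G$ outside $G[X]$. Consider $G/\overline X$ with the new vertex as the root; if $X=V$, add an isolated root instead. Condition \eqref{cut5} holds because $T$ is a class, and \eqref{cutd} holds by the choice of $X$. The root has degree at most four, so Theorem \ref{extension} applies whatever the colors on $\delta_G(X)$ are. Hence $G[X]$ can be colored so that one component of $G_i[X]$ contains $T$ and the ends in $X$ of all edges of color $i$ in $\delta_G(X)$, for $i=0,1$.

So $T$ is connected in both colors. Any other class is disjoint from $X$ and is $5$-edge-connected in $G/X$. Any two of its vertices are therefore joined in $G/X$ by a path of color $i$. If this path passes through the contracted vertex, it can be completed inside $G_i[X]$.
\end{proof}

Taking a spanning forest of each color gives the Steiner forest form of the result.

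\begin{thm}\label{forests}
If each of the sets $T_1,\dots,T_q$ is $5$-edge-connected in a graph $G$, then $G$ has two edge-disjoint forests such that every $T_j$ is contained in one component of each forest.
\end{thm}

If $q=1$, then Theorem \ref{forests} reduces to Theorem \ref{trees}.

\end{document}
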